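\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Overdetermined obstacle problems]{Short proofs of symmetry for overdetermined obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35N25, 35J86, 35R35, 35B06, 35B50.}
\keywords{Obstacle problem, overdetermined problem, two-phase conductor, maximum principle.}

\begin{abstract}
We derive the symmetry and stability theorems of De Nitti and Sakaguchi on overdetermined obstacle problems from the maximum principle for the Laplacian. For the Serrin-type problem, we touch the obstacle with a multiple of the fundamental solution. For the two-phase problems, we change the unknown and compare it with its rotations; this needs neither moving planes nor any regularity of the interface. A separate example shows that a condition on the obstacle, used in the original proof of the Serrin-type theorem but absent from its statement, cannot be dropped.
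\end{abstract}

\maketitle

\section{Two overdetermined obstacle problems}

The purpose of this note is to simplify the proofs of the four theorems of De Nitti and Sakaguchi \cite{DS}. Two of them concern an obstacle problem with constant Neumann data, and two concern a two-phase obstacle problem whose solution is constant on the interface. All our comments on \cite{DS} refer to its arXiv version of June 2023. Throughout, $N\ge2$, $B_r$ is the open ball of radius $r$ about the origin of $\R^N$, and a function is \emph{radial} if it depends only on $|x|$.

\subsection{The Serrin-type problem}

Let $\Omega\ni0$ be a bounded domain of class $C^1$, and put
\[
\rho=\min_{x\in\partial\Omega}|x|,\qquad R=\max_{x\in\partial\Omega}|x|,
\]
so that $B_\rho\subset\Omega\subset B_R$. We take an obstacle $\psi\in C(\overline\Omega)$ such that
\begin{gather}
\psi\text{ is radial},\qquad \max\psi>0,\qquad \overline{\{\psi>0\}}\subset\Omega, \label{a1}\\
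\{\psi>0\}\subset B_\rho. \label{a2}
\end{gather}
The problem is
\begin{equation}\label{op}
\begin{cases}
\min\{-\Delta u,\,u-\psi\}=0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where the equation means that $u$ is superharmonic, $u\ge\psi$, and $u$ is harmonic in $\{u>\psi\}$.

\begin{theorem}[Symmetry for the Serrin-type problem]\label{t1}
Assume \eqref{a1} and \eqref{a2}. If $u\in C^1(\overline\Omega)$ solves \eqref{op} and its outer normal derivative $\partial_\nu u$ is constant on $\partial\Omega$, then $\Omega=B_R$ and $u$ is radial.
\end{theorem}

For the quantitative version, we write
\[
h_s(r)=\int_r^s t^{1-N}\dd t,\qquad\text{and}\qquad
A_s=\sup_{x\ne0,\ \psi(x)>0}\frac{\psi(x)}{h_s(|x|)}\quad\text{for } s\ge R.
\]

\begin{theorem}[Stability for the Serrin-type problem]\label{t2}
Assume \eqref{a1} and \eqref{a2}. If $u\in C^1(\overline\Omega)$ solves \eqref{op} and $|\partial_\nu u-c|\le\eps$ on $\partial\Omega$ for some $c\in\R$ and $\eps\ge0$, then
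\[
R-\rho\le K\eps,\qquad\text{where}\quad K=\frac{2\ell^N}{(N-1)A_\ell},\quad \ell=\operatorname{diam}\Omega .
\]
In particular, $K$ is determined by $N$, $\ell$, and the restriction of $\psi$ to $\{\psi>0\}$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{DS}, with continuous obstacles in place of $C^2$ ones. Condition \eqref{a2} is not listed in those statements. It enters in Step~1 of the proof in \cite{DS}, where it is taken to follow from \eqref{a1}. It does follow if $\partial\Omega$ is connected or if $\psi$ is nonincreasing in $|x|$ (Remark~\ref{rem}). In general it does not, and both statements are false without it (Proposition~\ref{p}).

Theorem~\ref{t1} is an analogue of Serrin's theorem \cite{S}. Like \cite{DS}, we compare the normal derivatives at the boundary points nearest to and farthest from the origin; for this idea see also \cite{HPP,O,GLS}. The barriers in \cite{DS} solve two auxiliary obstacle problems, in $B_\rho$ and $B_R$. That argument needs their existence, regularity and symmetry, the nesting of their coincidence sets, and the monotonicity of their fluxes. We replace all of this by two explicit harmonic functions that differ by a constant.

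\subsection{The two-phase problems}

Let $G$ be either a ball $B_L$ or $\R^N$, and let $D\ni0$ be a bounded domain with $\overline D\subset G$. Let $\sigma=\sigma_+$ in $D$ and $\sigma=\sigma_-$ outside $D$, where $\sigma_\pm$ are positive constants. We consider
\begin{equation}\label{tp}
\begin{cases}
\min\{-\dv(\sigma\nabla u),\,u-\psi\}=0&\text{in }G,\\
u(x)\to0&\text{as }x\to\partial G,
\end{cases}
\end{equation}
where $x\to\partial G$ stands for $|x|\to\infty$ if $G=\R^N$. The equation has its usual weak meaning, which includes the transmission condition on $\partial D$: we require that $u\ge\psi$, and that the distribution $-\dv(\sigma\nabla u)$ be nonnegative in $G$ and vanish in $\{u>\psi\}$.

\begin{theorem}[Symmetry for the two-phase problems]\label{t3}
Let $\psi\in C(\R^N)$ be radial, with $\psi\le0$ outside $D$. If $u\in C(G)\cap H^1_{\mathrm{loc}}(G)$ solves \eqref{tp} and $u=d$ on $\partial D$ for a constant $d>0$, then $u$ is radial and $D$ is a ball centered at the origin.
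\end{theorem}

This contains Theorems 1.3 and 1.4 of \cite{DS}, which assume in addition that $\partial D\in C^{2,\alpha}$, $\psi\in C^2(\overline D)$ and $u\in C^{1,1}(\overline D)\cap C^{0,1}(\overline G)$. The only earlier proof known to us is the one in \cite{DS}. It uses auxiliary obstacle problems and penalization, and then, following Kang and Sakaguchi \cite{KS}, moving planes with Hopf's lemma and Serrin's corner lemma.

We use instead the substitution $w=\sigma(u-d)$, a case of the classical Kirchhoff transformation. For problems without obstacles, it has been applied by Cavallina \cite[Section~2]{C}, who then invokes Serrin's theorem, and by Bisterzo and Sakaguchi \cite[Section~1]{BS}, who then use moving planes or an index argument. Our observation is that $w$ solves an obstacle problem with radial data in which $D$ does not appear, so that symmetry is a matter of uniqueness.

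\subsection{Domains with holes}

The last result shows that \eqref{a2} belongs in Theorems~\ref{t1} and~\ref{t2}, even under the regularity assumed in \cite{DS}.

\begin{proposition}[Failure of symmetry without \eqref{a2}]\label{p}
There are a smooth bounded doubly connected domain $\Omega\subset\R^2$ containing the origin, an obstacle $\psi\in C^2(\overline\Omega)$ satisfying \eqref{a1}, and a solution $u\in C^{1,1}(\overline\Omega)$ of \eqref{op} such that $\partial_\nu u$ equals one negative constant on all of $\partial\Omega$.
\end{proposition}

The construction opens a logarithmic pole into a small hole. This idea comes from the theory of hollow vortices; see Traizet \cite{T} and Chen, Walsh and Wheeler \cite{CWW}.

\subsection*{Outline}
The three theorems are proved in Sections~\ref{s2} and~\ref{s3}. Section~\ref{s4} contains the counterexample, on which nothing else depends.

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s2}

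We use the maximum principle in the following form, obtained by applying the usual one in $\{f>0\}$.
\begin{itemize}
\item[(MP)] Let $f$ be continuous in an open set and subharmonic in $\{f>0\}$. If $\limsup f\le0$ at every boundary point of the open set, including $\infty$ when it is unbounded, then $f\le0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t2}]
\textbf{Step 1.} \emph{Harmonic barriers.}
Put $A=A_R>0$. The function $\max\{\psi(x),0\}/h_R(|x|)$ has compact support in $\Omega$ and tends to $0$ at the origin. It therefore attains its supremum $A$ on some sphere $|x|=r_0$, and $0<r_0<\rho$ by \eqref{a2}. We claim that
\begin{equation}\label{bar}
u(x)\le Ah_R(|x|)\quad\text{in }\Omega\setminus\{0\},\qquad
u(x)\ge Ah_\rho(|x|)\quad\text{for }r_0\le|x|\le\rho .
\end{equation}
Since $Ah_R\ge\psi$, the function $u-Ah_R$ is harmonic where it is positive. It is nonpositive on $\partial\Omega$ and near the origin, so (MP) gives the first inequality. The second holds on $|x|=r_0$, where $u\ge\psi=Ah_R\ge Ah_\rho$. It holds on $|x|=\rho$ because $u\ge0$ by the minimum principle. As $u$ is superharmonic, it holds between these spheres.

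\textbf{Step 2.} \emph{The nearest and farthest points.}
Take $p,q\in\partial\Omega$ with $|p|=\rho$ and $|q|=R$. At both points $\nu=x/|x|$, and both $u$ and the corresponding barrier vanish. Differentiating along the radii, we get from \eqref{bar}
\[
\partial_\nu u(q)\ge -AR^{1-N},\qquad \partial_\nu u(p)\le -A\rho^{1-N}.
\]
Consequently,
\[
2\eps\ge A\,(\rho^{1-N}-R^{1-N})\ge (N-1)AR^{-N}(R-\rho).
\]
This proves the theorem, since $R\le\ell$ and hence $A\ge A_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Theorem~\ref{t2} with $\eps=0$ gives $\Omega=B_R$. Then $u$ is radial by the next lemma, which is the standard uniqueness argument for the obstacle problem.
\end{proof}

\begin{lemma}\label{rot}
Let $G=B_L$ or $G=\R^N$, and let $\varphi\in C(G)$ be radial. Suppose that $w\in C(G)$ is superharmonic, $w\ge\varphi$, $w$ is harmonic in $\{w>\varphi\}$, and $w$ tends to a constant as $x\to\partial G$. Then $w$ is radial.
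\end{lemma}

\begin{proof}
Let $T$ be a rotation and $f=w-w\circ T$. Where $f>0$ we have $w>\varphi\circ T=\varphi$, so there $w$ is harmonic and $f$ is subharmonic. Since $f\to0$ as $x\to\partial G$, (MP) gives $w\le w\circ T$. As $T$ is arbitrary, $w$ is radial.
\end{proof}

\begin{remark}\label{rem}
Assume only \eqref{a1}. If $\psi(x)>0$, the sphere $\partial B_{|x|}$ misses $\partial\Omega$, where $\psi\le0$, and so lies in $\Omega$. Thus \eqref{a2} fails only if such a sphere encloses part of $\partial\Omega$. This is impossible if $\partial\Omega$ is connected or if $\psi$ is nonincreasing in $|x|$. In all cases, the proof of Theorem~\ref{t2} applies with $\rho$ replaced by $\rho'=\min\{|x|:x\in\partial\Omega,\ |x|\ge r_0\}$, and gives $R-\rho'\le K\eps$. In particular, constant Neumann data always force $\Omega\cup B_{r_0}=B_R$.
\end{remark}

\section{Proof of Theorem \ref{t3}}\label{s3}

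\begin{proof}[Proof of Theorem \ref{t3}]
\textbf{Step 1.} \emph{The level $d$ separates the phases.}
In $D$, the function $u$ is superharmonic with boundary value $d$. In $G\setminus\overline D$, the function $u-d$ is harmonic where it is positive, because $\psi<d$ there. By (MP),
\begin{equation}\label{sep}
u\ge d\quad\text{in }D,\qquad u\le d\quad\text{in }G\setminus D .
\end{equation}

\textbf{Step 2.} \emph{Reduction to one phase.}
Let $w=F(u)$, where $F$ is the continuous, strictly increasing function
\[
F(t)=\begin{cases}\sigma_+(t-d)&\text{if }t\ge d,\\ \sigma_-(t-d)&\text{if }t\le d.\end{cases}
\]
By the chain rule \cite[Lemmas 7.6 and 7.7]{GT}, $w\in H^1_{\mathrm{loc}}(G)$ and, almost everywhere, $\nabla w=\sigma_+\nabla u$ in $\{u>d\}$, $\nabla w=\sigma_-\nabla u$ in $\{u<d\}$, and $\nabla w=\nabla u=0$ in $\{u=d\}$. In view of \eqref{sep}, this says that $\nabla w=\sigma\nabla u$. Hence
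\[
\Delta w=\dv(\sigma\nabla u)\quad\text{in the sense of distributions in }G.
\]
So $w$ is superharmonic, $w\ge F(\psi)$, and $w$ is harmonic in $\{w>F(\psi)\}=\{u>\psi\}$. Also $w\to F(0)$ as $x\to\partial G$. By Lemma~\ref{rot} with $\varphi=F(\psi)$, the function $w$ is radial, and so is $u=F^{-1}(w)$.

\textbf{Step 3.} \emph{The shape of $D$.}
Since $\sup u\ge d>0$, the maximum points of $u$ form a nonempty compact subset of $G$. Let $x_0$ be a boundary point of this set. Then $w$ has a maximum at $x_0$ and is not constant near $x_0$, so it is not harmonic near $x_0$. Therefore $\psi(x_0)=u(x_0)>0$, and $x_0\in D$. Thus $u$ is not constant in $D$, and the strong minimum principle gives $u>d$ in $D$. By \eqref{sep}, $D=\{u>d\}$. Hence $D$ is a rotation-invariant bounded domain containing the origin, that is, a ball centered at the origin.
\end{proof}

\section{Proof of Proposition \ref{p}}\label{s4}

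We identify $\R^2$ with $\CC$ and write $z=re^{i\theta}$, $s=\cos\theta$. Let $v$ be harmonic near a ring $\{r_1\le r\le r_2\}$ and even in $\theta$. Its Fourier series is a series of Chebyshev polynomials in $s$ with geometrically decaying coefficients. Hence $v$ extends to a smooth function of $(r,s)$ near $[r_1,r_2]\times[-1,1]$, and uniform convergence of such functions near the ring implies $C^2$ convergence on this rectangle. We call the ring \emph{admissible} for $v$ if, on the rectangle,
\[
v_{ss}>0,\qquad v_{rs}\ne0,\qquad v_s(r_1,s)\,v_s(r_2,s)<0 .
\]
Admissibility is preserved by small even harmonic perturbations, by multiplication by positive constants, by addition of radial harmonic functions, and by the changes of variable $z\mapsto kz^{\pm1}$ with $k>0$.

\begin{proof}[Proof of Proposition \ref{p}]
\textbf{Step 1.} \emph{A pole between two admissible rings.}
Let $g(z)=z+z^2/16$ and $W(z)=\re\,(g(1/z)-z)$. Then $W_s=r^{-1}-r+s/(4r^2)$, so $\{1/2\le r\le2\}$ is admissible for $W$. For small $b>0$, put $a=b^3$ and $\alpha=b^2g'(b)-a^2g'(a)=b^2+O(b^3)$, and define
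\[
V(z)=\log|z-1|+\re\big(a\,g(a/z)+b\,g(bz)\big),\qquad U(z)=V(z)-\alpha\log|z| .
\]
By the choice of $\alpha$,
\begin{equation}\label{bal}
\nabla\big(U-\log|z-1|\big)=0\quad\text{at }z=1 .
\end{equation}
As $b\to0$, both $a^{-1}V(az)$ and $b^{-1}\big(V(1/(bz))+\log|bz|\big)$ converge to $W(z)$ locally uniformly in $\CC\setminus\{0\}$. We can therefore fix $b<1/4$ so small that the rings
\[
E_1=\{a/2\le r\le 2a\},\qquad E_2=\{1/(2b)\le r\le2/b\}
\]
are admissible for $U$, with $rU_r=-\alpha+O(a)<0$ in $E_1$ and $rU_r=1+O(b)>0$ in $E_2$.

\textbf{Step 2.} \emph{Opening the hole.}
The function $P(\zeta)=2\zeta\,(\partial_zU)(1+\zeta)$ is rational with real coefficients, and its only finite pole is $-1$. By \eqref{bal}, $P(\zeta)=1+O(\zeta^2)$ near $0$. For small $\delta>0$, set $Q(\zeta)=P(\delta^2/\zeta)$. In $\{|\zeta|\ge\delta/2\}$ we have $Q=1+O(\delta^4|\zeta|^{-2})$, so $Q^2$ has a primitive
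\[
\Phi(\zeta)=1+\zeta+O(\delta^4|\zeta|^{-1}),\qquad \Phi(\bar\zeta)=\overline{\Phi(\zeta)}.
\]
Any two points of this set can be joined within it by a path of length at most $\pi/2$ times their distance, and $\Phi'=1+O(\delta^2)$. Hence $\Phi$ is injective. It maps $\{|\zeta|>\delta\}$ onto $\CC\setminus H$, where $H\subset\{|z-1|<2\delta\}$ is the closure of a smooth Jordan domain. Define
\[
v(\Phi(\zeta))=\re\int_\delta^\zeta P(\xi)Q(\xi)\,\frac{\mathrm d\xi}{\xi}\qquad(|\zeta|\ge\delta,\ \zeta\ne-1).
\]
The integrand is rational with real coefficients and real poles, so its residues are real. Thus $v$ is single-valued, harmonic, even in $\theta$, and smooth up to $\partial H$. On $|\zeta|=\delta$ we have $Q=\overline P$, and therefore
\begin{equation}\label{ber}
v=0\quad\text{and}\quad|\nabla v|=\frac{|PQ|}{\delta\,|Q|^2}=\frac1\delta\qquad\text{on }\partial H .
\end{equation}

On compact subsets of $\CC\setminus\{0,-1\}$, replacing $Q$ by $1$ changes the integral by $O(\delta^2)$. So $v+U(1+\delta)\to U$ locally uniformly in $\CC\setminus\{0,1\}$ as $\delta\to0$; in particular, $v\to+\infty$ there. Moreover, $\re(PQ)>0$ for $\delta\le|\zeta|\le\eta$, with $\eta>0$ independent of $\delta$, so $v\circ\Phi$ increases along rays in this annulus. We can thus fix $\delta$ so small that $H$ lies between $E_1$ and $E_2$, the function $v$ is positive and harmonic in $\{a/2\le r\le2/b\}\setminus H$, and both rings are admissible for $v$, with $v_r<0$ in $E_1$ and $v_r>0$ in $E_2$.

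\textbf{Step 3.} \emph{A radial function touching $v$.}
In $E_j$, the equation $v_s=0$ defines a smooth function $r=\gamma_j(s)$ near $[-1,1]$, with $\gamma_j'=-v_{ss}/v_{rs}\ne0$. Let $\Gamma_j$ be the closed curve $r=\gamma_j(\cos\theta)$, and write $\gamma_1([-1,1])=[a_1,a_2]$ and $\gamma_2([-1,1])=[b_1,b_2]$. Within a small distance $\tau$ of these intervals, set
\[
m(r)=v\big(r,\gamma_j^{-1}(r)\big).
\]
Convexity in $s$ gives $v\ge m$ for these radii, with equality on $\Gamma_j$. Hence $\nabla m=\nabla v$ and $\Delta m\le\Delta v=0$ on $\Gamma_j$. It follows that $m$ is positive and concave in $\log r$ on $[a_1,a_2]$ and $[b_1,b_2]$, and that $m'(a_1)<0<m'(b_2)$.

We now redefine $m$ on $[0,a_1)$ and on $(b_2,R]$, keeping it $C^2$ and concave in $\log r$, so that
\[
m\text{ is constant near }0,\qquad m(r)=\frac R\delta\log\frac Rr\quad\text{on }[R',R]
\]
for some $R>R'>b_2$. The first requirement can be met because $m'(a_1)<0$. The second can be met for large $R$: in the variable $\log r$, the chord has slope $-m(b_2)/\log(R/b_2)$, strictly between the end slopes $b_2m'(b_2)>0$ and $-R/\delta$. Both extensions are nonnegative.

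\textbf{Step 4.} \emph{The solution and the obstacle.}
Let $\Omega=B_R\setminus H$, and let $\omega$ be the part of $\Omega$ strictly between $\Gamma_1$ and $\Gamma_2$. Set $u=v$ in $\omega$ and $u=m(r)$ in $\Omega\setminus\omega$. The pieces agree to first order on $\Gamma_1\cup\Gamma_2$, so $u\in C^{1,1}(\overline\Omega)$ and $u$ is superharmonic. Also $u\ge0$, and $u\ge m$ wherever $m$ is defined. By \eqref{ber} and the form of $m$ near $R$, we have $u=0$ and $\partial_\nu u=-1/\delta$ on both components of $\partial\Omega$.

Take a smooth $\chi:[0,R]\to[0,1]$ that equals $1$ on $[0,a_2]\cup[b_1,R']$ and has compact support in $[0,a_2+\tau)\cup(b_1-\tau,R)$. The obstacle $\psi=\chi(r)m(r)$ is of class $C^2$, vanishes near $\partial\Omega$, and satisfies \eqref{a1} and $\psi\le u$. Finally, $u$ is harmonic in $\omega\cup\{R'<r<R\}$ and equals $\psi$ in the rest of $\Omega$. Hence $u$ solves \eqref{op}.
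\end{proof}

\end{document}
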